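\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{\mathfrak V}
\newcommand{\Wi}{\mathfrak W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\VV}{\mathbb V}
\newcommand{\JJ}{\mathbb J}
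\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Weight Virasoro modules attached to several points]
{Simple weight modules over the Virasoro algebra attached to several points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach weight Virasoro modules to a simple smooth Virasoro module $V$ and
$n\ge2$ nontrivial simple smooth modules over $\C[x]\frac{d}{dx}$, placed at
distinct points of $\C^*$. The modules of L\"u and Zhao arise when $V$ is
trivial, $n=2$, and one of the two modules has a highest weight. We give a
simplicity criterion and an isomorphism criterion valid for all such data.
The weight module has a simple submodule if and only if $V$ belongs to the
minimal series. In that case we describe its submodules. The socle is
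multiplicity free, and its length is the number of rotational symmetries of
the data. The quotient by the socle is a finite sum of minimal modules, with
multiplicities given by the fusion rules.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B68, 17B69

\section{Introduction}

Throughout, $\Z$, $\C$ and $\C^*$ stand for the integers, the complex numbers
and the nonzero complex numbers. All vector spaces are complex, and $U(\fg)$
is the enveloping algebra of a Lie algebra $\fg$.

The Virasoro algebra $\Vir$ has a basis consisting of a central element $C$
and the vector fields $d_m=t^{m+1}\frac d{dt}$, $m\in\Z$, with
\[
[d_m,d_k]=(k-m)d_{m+k}+\delta_{m,-k}\frac{m^3-m}{12}C .
\]
A weight module is a module on which $d_0$ is diagonalizable. Mathieu
\cite{Mt} classified the simple weight modules with finite dimensional weight
spaces. By \cite{MZ1}, every weight space of any other simple weight module
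is infinite dimensional.

Modules of the second kind first appeared in Zhang's work \cite{Zh} on the
tensor product of a highest weight module with a module $A_{a,b}$ of the
intermediate series. The simplicity of these products was settled by Chen,
Guo and Zhao \cite{CGZ} and studied by Radobolja \cite{R}. Further families
were found by Conley and Martin \cite{CM} and by Liu, L\"u and Zhao
\cite{LLZ}. L\"u and Zhao \cite{LZ} placed both families in a larger one,
$\cL(W,\lambda,a,b)$, where $W$ is a smooth module over $\C[x]\frac d{dx}$.
For $W$ simple and nontrivial, their main theorem says that this module is
simple except in three cases: $\lambda=1$; $b=1$; and $\lambda=-1$ with $W$ of
highest weight $b-1$.

More is known for non-weight modules. Simple tensor products with any number
of factors were constructed in \cite{TZ,OW,CHHS}, and a non-weight counterpart
of \cite{LZ} is in \cite{CH}. Nilsson's weighting functor \cite{N}, used for
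$\Vir$ in \cite{LiZ}, turns non-weight modules into weight modules. However,
it need not preserve simplicity. The present paper determines what it does to
such tensor products.

To state the result, put $e_j=x^{j+1}\frac d{dx}$ and
\[
\Wi=\spn\{e_j\mid j\ge-1\},\quad \fb=\spn\{e_j\mid j\ge0\},\quad
\fn_\pm=\spn\{d_{\pm j}\mid j\ge1\}.
\]
We also view $\Wi$ as a subalgebra of $\Vir$, by $e_j\mapsto d_j$. A module
over $\Vir$ or $\Wi$ is \emph{smooth} if each vector is killed by $d_j$ for
all large $j$. As in \cite{LZ}, the smooth modules form the categories
$\cO_\Vir$ and $\cO_\Wi$. Take a simple $V\in\cO_\Vir$, nontrivial simple
$W_1,\dots,W_n\in\cO_\Wi$, distinct $\lambda_1,\dots,\lambda_n\in\C^*$, and
$a\in\C$. We define a weight module $\cL=\cL(V,\bW,\bl,a)$ and a finite cyclic
group $G$, the group of rotations of $\C^*$ preserving the data. The families
of \cite{Zh,LLZ} have $n=1$. The family of \cite{LZ} has $n=2$, $V$ trivial and
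$W_2$ a highest weight module. For all $n\ge2$ we prove the following
(Theorems \ref{main} and \ref{iso}).
\begin{enumerate}[(a)]
\item If $V$ is trivial, then $\cL$ is a direct sum of $|G|$ pairwise
non-isomorphic simple modules.
\item If $V$ is in the minimal series, then the socle of $\cL$ is a direct sum
of $|G|$ pairwise non-isomorphic simple modules. The quotient by the socle is
a finite direct sum of minimal modules, computed by the fusion rules.
\item For every other $V$, the module $\cL$ has no simple submodule.
\end{enumerate}
Thus the exception $\lambda=-1$ in \cite{LZ} is the first instance of a general
symmetry condition, and at nonzero central charge there is exactly one further
obstruction for minimal $V$. Statement (c) is false for $n=1$.

Our main tool is the observation that, for a weight vector $\xi$, the sequence
$(d_m\xi)_{m\gg0}$ is a vector in a semisimple non-weight module. This
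develops the exponential-polynomial technique of \cite{LZ}. The link between
fusion rules and reducibility was found for $n=1$ in \cite{R}, following
Adamovi\'c's work on affine algebras \cite{Ad}. The idea of distinguishing the
minimal modules by their coinvariants goes back to Feigin and Fuchs
\cite{FF1}.

Sect.~2 collects what we need on smooth modules. Sect.~3 constructs the weight
modules, locates the earlier families among them, and sets up the main tool.
Simplicity is decided in Sect.~4, and isomorphisms and submodules in Sect.~5.
In Sect.~6 we compare the simple modules obtained with the earlier ones.

\section{Simple modules in $\cO_\Wi$ and $\cO_\Vir$}

We begin with two known structure theorems.

\begin{lemma}\label{smooth}
\begin{enumerate}[\rm(a)]
\item {\rm\cite[Sect.~2]{LZ}} Every nontrivial simple $W\in\cO_\Wi$ has the form
$\Ind_\fb^\Wi B=\C[e_{-1}]\otimes B$ for a simple $\fb$-module $B$.
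\item {\rm\cite{MZ2}} Every simple $V\in\cO_\Vir$ is a highest weight module or
is induced from a module over $\fb\oplus\C C$.
\end{enumerate}
\end{lemma}

In (a), we say that $W$ has \emph{highest weight} $\beta$ if $B$ is one
dimensional with $e_0=\beta$. Here $\beta\neq0$, since $W$ is simple.

Put $L_m=-d_m$. Let $M(c,h)$ be the Verma module over $\Vir$ generated by $v$
with $\fn_+v=0$, $L_0v=hv$, $Cv=cv$, and let $L(c,h)$ be its simple quotient.
A vector of $L_0$-eigenvalue $h+\ell$ has \emph{level} $\ell$. A
\emph{singular vector} is a nonzero weight vector killed by $\fn_+$. For
coprime integers $p,q\ge2$ set
\[
c_{p,q}=1-\frac{6(p-q)^2}{pq},\qquad
h_{r,s}=\frac{(rq-sp)^2-(p-q)^2}{4pq},
\]
and $\cH_{p,q}=\{h_{r,s}\mid 0<r<p,\ 0<s<q\}$. The modules $L(c_{p,q},h)$ with
$h\in\cH_{p,q}$ are called \emph{minimal}. The trivial module is minimal, with
$(p,q)=(2,3)$.

\begin{lemma}\label{FF}
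Suppose that $L(c,h)$ is neither minimal nor a Verma module. Then it embeds in
a module $K=M(c,\tilde h)/U(\fn_-)Qv$, where $Q\in U(\fn_-)$, the vector $Qv$ is
singular of level $\ell\ge1$, and $d_{-1}^\ell$ has coefficient $1$ in the PBW
expansion of $Q$.
\end{lemma}

\begin{proof}
We use the Feigin--Fuchs description of Verma modules \cite{FF2}; see also
\cite{As} and \cite[Chs.~5, 6]{IK}. A singular vector of level $\ell$ in a
Verma module always involves $d_{-1}^\ell v$. The maximal submodule $J$ of
$M(c,h)$ is generated by at most two singular vectors. If one suffices, take
$K=L(c,h)$.

Otherwise $M(c,h)$ lies in a braid-shaped embedding diagram, of type
$\mathrm{III}_+$ or $\mathrm{III}_-$. Those of type $\mathrm{III}_+$ have no top
vertex, and the top vertices in type $\mathrm{III}_-$ are the Verma covers of
the minimal modules. So there is a Verma module $M(c,\tilde h)$ whose maximal
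submodule is the sum of $M(c,h)$ and a second Verma module $M'$. Neither of
the two contains the other, and both generators of $J$ lie in $M'$. Hence
$M(c,h)\cap M'=J$, and $K=M(c,\tilde h)/M'$ works.
\end{proof}

\begin{lemma}\label{exp}
Let $\zeta_1,\dots,\zeta_s\in\C^*$ be distinct.
\begin{enumerate}[\rm(a)]
\item Let $E'\subset E$ be vector spaces and let $p_i$ be polynomials with
coefficients in $E$. If $\sum_i\zeta_i^kp_i(k)\in E'$ for all $k\gg0$, then all
coefficients of all $p_i$ lie in $E'$.
\item Let $\Gamma$ be a free $\C[d_0]$-module, $\gamma_i\in\Gamma$ and $a\in\C$. If
$\sum_i\zeta_i^k\gamma_i\in(d_0-a-k)\Gamma$ for all $k\gg0$, then all $\gamma_i$
are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the linear independence of the functions $k\mapsto\zeta^kk^j$ on a
half-line; cf.\ \cite[Sect.~3.3]{LZ}. For (b), write
$\Gamma=\C[d_0]\otimes\Gamma_0$, substitute $d_0=a+k$, and apply (a).
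\end{proof}

For $W\in\cO_\Wi$ and $\lambda\in\C^*$, the substitution $t=\lambda e^x$ makes $W$
into a $\Vir$-module $W[\lambda]$, with $C=0$ and
\[
d_m=\lambda^me^{mx}\frac d{dx}=\lambda^m\sum_{j\ge0}\frac{m^j}{j!}e_{j-1}.
\]
A \emph{datum} $(V,\bW,\bl)$ with $n\ge1$ points consists of a simple
$V\in\cO_\Vir$, nontrivial simple modules $W_i=\C[e_{-1}]\otimes B_i\in\cO_\Wi$
and distinct numbers $\lambda_i\in\C^*$, for $1\le i\le n$. We put
\begin{gather*}
Z=W_1[\lambda_1]\otimes\cdots\otimes W_n[\lambda_n],\qquad X=V\otimes Z,\\
X_0=V\otimes W_1\otimes\cdots\otimes W_{n-1}\otimes B_n\subset X.
\end{gather*}
Write $d_m^V$ and $e_j^{(i)}$ for the operators acting on the single factors $V$
and $W_i$. For $u\in X$ we have
\begin{equation}\label{large}
d_mu=\sum_{i=1}^n\lambda_i^m\sum_{j\ge0}\frac{m^j}{j!}e^{(i)}_{j-1}u
\qquad(m\gg0),
\end{equation}
where only finitely many $e^{(i)}_{j-1}u$ are nonzero. If $V$ is trivial, this
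holds for all $m\in\Z$. The next lemma is proved in the manner of
\cite{TZ,OW}.

\begin{lemma}\label{X}
The module $X$ is simple, has only scalar endomorphisms, and equals
$\C[d_0]\otimes X_0$ as a $\C[d_0]$-module. Two data give isomorphic modules $X$
if and only if $V\cong V'$, $n=n'$ and, after renumbering, $\lambda_i=\lambda_i'$
and $W_i\cong W_i'$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{large} and Lemma \ref{exp}(a), a submodule of $X$ is stable under all
$e_j^{(i)}$, and therefore under all $d_m^V$. So it is a submodule for
$\Vir\oplus\Wi^{\oplus n}$. A simple module of countable dimension has only scalar
endomorphisms. The density theorem now shows that $X$ is simple, and so the
same remark applies to $X$.

Given an isomorphism $X\to X'$, insert trivial factors so that both sides
involve the same points. By Lemma \ref{exp}(a) again, the isomorphism commutes
with all $e_j^{(i)}$, and hence with all $d_m^V$. Restricting to each summand of
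$\Vir\oplus\Wi^{\oplus n}$ shows that corresponding factors are isomorphic.

Finally, for $u\in X_0$, the vector $d_0^ju$ equals $(e_{-1}^{(n)})^ju$ plus terms
of lower degree in $e^{(n)}_{-1}$. Hence $X=\C[d_0]\otimes X_0$.
\end{proof}

The last argument shows more generally that the tensor product of any
$\C[d_0]$-module with a free one is free.

\section{Constructing the weight modules}

\subsection{The modules $\cL(V,\bW,\bl,a)$}
Fix a datum and $a\in\C$. Following \cite{N}, define
\[
\cL=\cL(V,\bW,\bl,a)=\bigoplus_{k\in\Z}\cL_k,\qquad \cL_k=X/(d_0-a-k)X,
\]
and let $[u]_k$ be the class of $u\in X$ in $\cL_k$. Since
$d_m(d_0-a-k)=(d_0-a-k-m)d_m$, the formulas
\[
d_m[u]_k=[d_mu]_{k+m},\qquad C[u]_k=[Cu]_k
\]
make $\cL$ a weight module. The weight space of weight $a+k$ is
$\cL_k\cong X_0$. Up to isomorphism, $\cL$ depends on $a$ only modulo $\Z$.

For a $\Vir$-module $Y$ and $\zeta\in\C^*$, let $Y^\zeta$ be the space $Y$ with $d_m$
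acting as $\zeta^md_m$. Then $X^\zeta$ belongs to the datum $(V^\zeta,\bW,\zeta\bl)$,
and $[u]_k\mapsto\zeta^{-k}[u]_k$ is an isomorphism
\begin{equation}\label{rot}
\cL(V^\zeta,\bW,\zeta\bl,a)\cong\cL(V,\bW,\bl,a).
\end{equation}
Define the \emph{symmetry group}
\[
G=\{g\in\C^*\mid X^g\cong X\}.
\]
By Lemma \ref{X}, $g\in G$ if and only if $V^g\cong V$ and multiplication by $g$
permutes the $\lambda_i$, with $W_i\cong W_j$ whenever $g\lambda_i=\lambda_j$. The
condition on $V$ is automatic when $V$ has a highest weight. Comparing the
products of the $\lambda_i$ and of the $g\lambda_i$ gives $g^n=1$. So $G$ is cyclic
of order dividing $n$.

Choose isomorphisms $\sigma_g:X^g\to X$, so that $d_m\sigma_g=g^m\sigma_gd_m$. We may
assume $\sigma_g\sigma_{g'}=\sigma_{gg'}$: for a generator $g$ the map
$\sigma_g^{|G|}$ is a scalar, which we rescale to $1$. Then
\[
\rho_g[u]_k=g^k[\sigma_gu]_k
\]
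defines an action of $G$ on $\cL$ by module automorphisms. For a character
$\chi\in\widehat G$ put
\[
\pi_\chi=\frac1{|G|}\sum_{g\in G}\chi(g)^{-1}\rho_g,\qquad \cL^\chi=\pi_\chi\cL .
\]
Thus $\cL=\bigoplus_{\chi\in\widehat G}\cL^\chi$.

\subsection{Realizing the modules of \cite{LZ,LLZ,Zh}}\label{known}
By \eqref{rot} we may take $\lambda_n=1$. Identify $\cL$ with
$X_0\otimes\C[t,t^{-1}]$ by $[u]_k\mapsto u\otimes t^k$ for $u\in X_0$. Eliminating
$e_{-1}^{(n)}$ by means of $d_0=d_0^V+\sum_ie_{-1}^{(i)}$ gives
\begin{multline*}
d_m(u\otimes t^k)=\Bigl(d_m^V-d_0^V+\sum_{i<n}
\Bigl((\lambda_i^me^{mx}-1)\frac d{dx}\Bigr)^{(i)}\\
+a+k+m+\sum_{j\ge1}\frac{m^j}{j!}e^{(n)}_{j-1}\Bigr)u\otimes t^{k+m}.
\end{multline*}
Let $V$ be trivial and $b\ne1$. For $n=2$, $W_1=W$, $\lambda_1=\lambda$ and $W_2$ of
highest weight $b-1$, this is the defining formula of $\cL(W,\lambda,a,b)$ in
\cite{LZ}. For $n=1$ we obtain $A_{a,b}$ if $W_1$ has highest weight $b-1$, and
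the modules of \cite{LLZ} if $\dim B_1>1$.

If $V=L(c,h)$, decomposing $V$ into weight spaces gives
\begin{equation}\label{tensor}
\cL(L(c,h),\bW,\bl,a)\cong L(c,h)\otimes\cL(\C,\bW,\bl,a+h).
\end{equation}
In particular, the modules $L(c,h)\otimes A_{a,b}$ with $b\neq1$ occur for $n=1$.

\subsection{Sequences of weight vectors}
Let $Y$ be a weight module with weights in $a+\Z$, and let $Y_k$ be its weight
space of weight $a+k$. Denote by $\Seq(Y)$ the space of sequences
$(y_k)_{k\in\Z}$ with $y_k\in Y_k$, two sequences being identified if they agree
for $k\gg0$. It is a $\Vir$-module under
\[
d_m(y_k)_k=(d_my_{k-m})_k,\qquad C(y_k)_k=(Cy_k)_k.
\]
Homomorphisms of weight modules act on sequences termwise. To a vector
$\xi\in Y_l$ we attach the sequence
\[
\hat\xi=(d_{k-l}\xi)_k\in\Seq(Y).
\]
For $\zeta\in\C^*$ and $\chi\in\widehat G$, the maps
\[
\iota_\zeta(u)=(\zeta^{-k}[u]_k)_k,\qquad
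f_{\zeta,\chi}(u)=(\zeta^{-k}\pi_\chi[u]_k)_k
\]
are homomorphisms $X^\zeta\to\Seq(\cL)$. Put $\cE=\sum_{\zeta\in\C^*}\iota_\zeta(X^\zeta)$.

\begin{proposition}\label{key}
\begin{enumerate}[\rm(a)]
\item The maps $\iota_\zeta$ give an isomorphism
$\bigoplus_{\zeta\in\C^*}X^\zeta\cong\cE$. In particular, $\cE$ is semisimple.
\item For $\xi\in\cL_l$ we have $\hat\xi\in\cE$. If $n\ge2$ and $\xi\ne0$, then
$\hat\xi\ne0$.
\item The map $f_{\zeta,\chi}$ is nonzero and spans
$\Hom_\Vir(X^\zeta,\cE\cap\Seq(\cL^\chi))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). Apply Lemma \ref{exp}(b) to the free $\C[d_0]$-module $X$.

(b). Write $\xi=[u]_l$ with $u\in X_0$. Since $d_0-a-l$ acts on $\cL_k$ as $k-l$,
formula \eqref{large} gives
\[
\hat\xi=\sum_{i=1}^n\iota_{1/\lambda_i}(u_i),\qquad
u_i=\lambda_i^{-l}\sum_{j\ge0}\frac{(d_0-a-l)^j}{j!}e^{(i)}_{j-1}u .
\]
Suppose that $n\ge2$ and $\hat\xi=0$. Then $u_1=0$ by (a). All $e^{(1)}_{j-1}u$ lie
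in $X_0$, and $X=\C[d_0]\otimes X_0$, so $e^{(1)}_{-1}u=0$. As $e_{-1}$ is injective
on $W_1$, we get $u=0$.

(c). We have
$f_{\zeta,\chi}=|G|^{-1}\sum_g\chi(g)^{-1}\iota_{\zeta/g}\sigma_g$, which takes values in
$\cE$ and is nonzero by (a). The space $\Hom_\Vir(X^\zeta,X^{\zeta'})$ is zero unless
$\zeta'=\zeta/g$ with $g\in G$, and then it is spanned by $\sigma_g$. So any
homomorphism $f:X^\zeta\to\cE$ has the form
\[
f(u)=\sum_{g\in G}c_g\,\iota_{\zeta/g}(\sigma_gu)
=\Bigl(\zeta^{-k}\sum_{g\in G}c_g\rho_g[u]_k\Bigr)_k .
\]
If its image lies in $\Seq(\cL^\chi)$, applying $\pi_\chi$ gives
$f=\bigl(\sum_gc_g\chi(g)\bigr)f_{\zeta,\chi}$.
\end{proof}

By (c), every $\cL^\chi$ has nonzero weight spaces $\cL^\chi_k$ with $k$ arbitrarily
large.

\begin{proposition}\label{tail}
Let $n\ge2$ and let $N$ be a nonzero submodule of $\cL^\chi$. For every $u\in X$
we have $\pi_\chi[u]_k\in N$ for all $k\gg0$, the bound depending on $u$. If $V$ is
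trivial, then $N=\cL^\chi$.
\end{proposition}

\begin{proof}
Take a nonzero weight vector $\xi\in N$. Then $0\ne\hat\xi\in\cE\cap\Seq(N)$. This
intersection is a submodule of $\cE$, so it contains a copy of some $X^\zeta$.
By Proposition \ref{key}(c) it contains $f_{\zeta,\chi}(X^\zeta)$, which is the first
assertion.

If $V$ is trivial, then \eqref{large} holds for all $m$. Proposition \ref{key} and
the argument just given then remain valid with $\Seq(Y)$ replaced by the full
product $\prod_{k\in\Z}Y_k$. We obtain $\pi_\chi[u]_k\in N$ for all $u$ and all $k$.
\end{proof}

\section{Simplicity of the modules $\cL(V,\bW,\bl,a)$}

In this section $n\ge2$. We treat non-minimal and minimal $V$ separately.

\subsection{Non-minimal $V$}
Put $\fm=\spn\{d_{-j}\mid j\ge3\}$.

\begin{lemma}\label{K}
Let $K$ be as in Lemma \ref{FF}. Then $K$ is a free $U(\fm)$-module with basis
$\{d_{-2}^sd_{-1}^iv\mid s\ge0,\ 0\le i<\ell\}$, and $\fm K$ contains no singular
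vector.
\end{lemma}

\begin{proof}
Filter $U(\fn_-)$ by giving degree $1$ to $d_{-1}$ and degree $2$ to each $d_{-j}$
with $j\ge2$. The associated graded algebra is $\C[x_1,x_2,\dots]$, where $x_j$ is
the symbol of $d_{-j}$. A monomial of level $\ell$ has degree at most $\ell$, with
equality only if it involves just $d_{-1}$ and $d_{-2}$. So the symbol $\bar Q$ of
$Q$ lies in $\C[x_1,x_2]$, and is monic of degree $\ell$ in $x_1$. Therefore
\[
\gr K=R[x_3,x_4,\dots],\qquad R=\C[x_1,x_2]/(\bar Q),
\]
and $R$ is free over $\C[x_2]$ on $1,x_1,\dots,x_1^{\ell-1}$. This proves the first
claim. It also shows that symbols of elements of $\fm K$ lie in the ideal
$(x_3,x_4,\dots)$.

Induction on the length of a monomial shows that each $d_m$ with $m\ge0$
preserves the filtration of $K$. For $m\ge1$, the commutator $[d_m,d_{-j}]$
contributes to the top degree only when $j\ge m+2$. Hence $d_m$ acts on $\gr K$
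as the $R$-linear derivation
\[
D_m=-\sum_{j\ge m+2}(j+m)\,x_{j-m}\frac{\partial}{\partial x_j}.
\]
The symbol $\bar w\neq0$ of a singular vector $w$ is killed by every $D_m$.
Suppose that $\bar w\notin R$, and let $j\ge3$ be maximal such that $x_j$ occurs in
$\bar w$. Then $D_{j-2}\bar w=-(2j-2)x_2\,\partial\bar w/\partial x_j$. This is nonzero,
because $x_2$ is not a zero divisor in $R$. So $\bar w\in R$, and $w\notin\fm K$.
\end{proof}

\begin{lemma}\label{theta}
If $V$ is not minimal, there is a nonzero $\C[d_0]$-linear map $\theta$ from
$X/\fn_-X$ to a free $\C[d_0]$-module.
\end{lemma}

\begin{proof}
If $V$ is induced from a module $B$ over $\fb\oplus\C C$, then $X$ is induced from
$B\otimes Z$. So $X/\fn_-X\cong B\otimes Z$, which is itself free and nonzero. By
Lemmas \ref{smooth} and \ref{FF}, we may now assume that $V\subset K$. We shall
take for $\theta$ the natural map
\[
X/\fn_-X\longrightarrow\Gamma=(K\otimes Z)/\fn_-(K\otimes Z).
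\]

For $j\ge2$ let
\[
\kappa_j=d_{-j}-(\lambda_1^{-1}+\lambda_2^{-1})d_{1-j}+(\lambda_1\lambda_2)^{-1}d_{2-j}.
\]
The $\kappa_j$ with $j\ge3$ form a basis of the subalgebra $\fk\subset\fn_-$ of vector
fields vanishing at $\lambda_1$ and $\lambda_2$, and
$\fn_-=\C d_{-1}\oplus\C d_{-2}\oplus\fk$. All $\kappa_j$ with $j\geq2$ preserve
\[
Z_0=B_1\otimes B_2\otimes W_3\otimes\cdots\otimes W_n .
\]
We have $Z=\C[y_1,y_2]\otimes Z_0$ with $y_i=e^{(i)}_{-1}$. Filter $Z$ by the degree in
$y_1,y_2$. On the associated graded space, $d_{-j}$ is multiplication by
$\lambda_1^{-j}y_1+\lambda_2^{-j}y_2$. These linear forms are independent for $j=1,2$.
By the PBW theorem, $Z=\Ind_\fk^{\fn_-}Z_0$. Hence
$K\otimes Z=\Ind_\fk^{\fn_-}(K\otimes Z_0)$ and
\[
\Gamma\cong(K\otimes Z_0)/\fk(K\otimes Z_0).
\]
Under this isomorphism $d_0$ acts as $\lambda_1\lambda_2\kappa_2$.

Now filter $K\otimes Z_0$ by the level of the first factor. On the associated
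graded space $\kappa_j$ acts as $d_{-j}\otimes1$. Let $u$ run over a basis of $Z_0$,
and apply the ordered monomials in $\kappa_3,\kappa_4,\dots$ to the vectors
\[
\kappa_2^s(d_{-1}^iv\otimes u),\qquad s\ge0,\quad 0\le i<\ell .
\]
By Lemma \ref{K}, the leading terms of the resulting vectors form a basis of
$K\otimes Z_0$. So these vectors form a basis themselves, and those with a
nonconstant monomial span $\fk(K\otimes Z_0)$. It follows that $\Gamma$ is free over
$\C[d_0]$. It also follows that leading terms of elements of $\fk(K\otimes Z_0)$ lie
in $\fm K\otimes Z_0$. The highest weight vector $w$ of $V$ is not in $\fm K$, by
Lemma \ref{K}. Thus $\theta(w\otimes u)\ne0$ for $0\neq u\in Z_0$.
\end{proof}

\begin{proposition}\label{nosocle}
If $V$ is not minimal, then $\cL$ has no simple submodule.
\end{proposition}

\begin{proof}
Suppose that $N$ is a simple submodule. After applying a projection we may
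assume $N\subset\cL^\chi$. By Proposition \ref{key}(b), $N_k\ne0$ for arbitrarily
large $k$. So for each $l$ the module $N$ is generated by $\bigoplus_{k>l}N_k$, and
the PBW theorem gives $N_l\subset\fn_-N$. Thus $N\subset\fn_-\cL$.

Let $u\in X$. Proposition \ref{tail} now yields
\[
\sum_{g\in G}g^k\chi(g)^{-1}\sigma_gu\in\fn_-X+(d_0-a-k)X\qquad(k\gg0).
\]
Apply the map $\theta$ of Lemma \ref{theta}, and then Lemma \ref{exp}(b). The term
$g=1$ gives $\theta(u)=0$. So $\theta=0$, a contradiction.
\end{proof}

\subsection{Minimal $V$}
Let $c=c_{p,q}$, $\cH=\cH_{p,q}$ and $V=L(c,h)$ with $h\in\cH$.

Denote by $\VV$ the universal Virasoro vertex algebra of central charge $c$, by
$\omega$ its conformal vector, and by $\JJ$ its maximal ideal; see \cite{LL}. Every
smooth $\Vir$-module of central charge $c$ is a weak $\VV$-module. We write $w(y)$
for the field of $w\in\VV$, and $T(y)=\omega(y)=\sum_mL_my^{-m-2}$. The space $\VV$ is
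spanned by the vectors obtained from the vacuum by repeatedly applying the
products $\omega_{(j)}$, $j\in\Z$. Their fields are given by
\begin{equation}\label{prod}
\begin{gathered}
(\omega_{(j)}w)(y)=\Res_xA_j(x,y),\\
A_j=(x-y)^jT(x)w(y)-(-y+x)^jw(y)T(x),
\end{gathered}
\end{equation}
where binomials are expanded in nonnegative powers of the second summand. If
$r\ge0$, $r>j$ and $(x-y)^r[T(x),w(y)]=0$, this is equivalent to
\begin{equation}\label{taylor}
(\omega_{(j)}w)(y)=\frac{\partial_x^{\,r-j-1}}{(r-j-1)!}
\Bigl((x-y)^rT(x)w(y)\Bigr)\Big|_{x=y}.
\end{equation}
The following is the regularity theorem for $\VV/\JJ$, due to Wang \cite{W} and
Dong, Li and Mason \cite{DLM}.

\smallskip
\noindent{\bf (R)} {\em A smooth module of central charge $c$ satisfies $w(y)=0$ for
all $w\in\JJ$ if and only if it is a direct sum of modules $L(c,h')$ with
$h'\in\cH$.}
\smallskip

\begin{lemma}\label{quot}
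If $N$ is a nonzero submodule of $\cL^\chi$, then $Y=\cL^\chi/N$ is a direct sum of
modules $L(c,h')$ with $h'\in\cH$.
\end{lemma}

\begin{proof}
For $u\in X$ let $\{u\}_k$ be the image of $\pi_\chi[u]_k$ in $Y$. These vectors span
$Y$, and $\{u\}_k=0$ for $k\gg0$ by Proposition \ref{tail}. By \eqref{large}, the
vectors $d_mu$ with $m\gg0$ lie in a fixed finite dimensional subspace of $X$.
Hence $d_m\{u\}_k=\{d_mu\}_{k+m}=0$ for $m\gg0$, and $Y$ is smooth.

For $u\in Z$ and $v\in V$ of level $\ell$, set
\[
\Psi_u(z)v=\sum_{k\in\Z}\{v\otimes u\}_k\,z^{-k-\ell}\in Y((z)).
\]
Regard $\Psi_u(z)$ as a field on $V\oplus Y$ that vanishes on $Y$. The definition
gives $[d_m,\Psi_u(z)]=z^m\Psi_{d_mu}(z)$. For all $m\in\Z$, the vector $d_mu$ is a finite
sum of terms $\lambda_i^mm^ju_{ij}$ with fixed $u_{ij}\in Z$. The series
$\sum_mm^j(\lambda_iz/y)^m$ is killed by $(y-\lambda_iz)^{j+1}$. Consequently
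$[T(y),\Psi_u(z)]$ is killed by a power of
\[
\Delta(y,z)=\prod_{i=1}^n(y-\lambda_iz).
\]

We claim that the same holds for $[w(y),\Psi_u(z)]$, for every $w\in\VV$. The proof is
that of Dong's lemma, in the form familiar from \cite{GK}. The claim is clear
for the vacuum. Assume it for $w$, and take $r$ large. Then $[A_j,\Psi_u(z)]$ is
killed by $(x-y)^{r+|j|}$ and by $\Delta(x,z)^r\Delta(y,z)^r$. Since $x-y$ divides
$\Delta(y,z)-\Delta(x,z)$, it is also killed by $\Delta(y,z)^{3r+|j|}$. By
\eqref{prod}, the claim holds for $\omega_{(j)}w$.

Let $w\in\JJ$. As $w(y)$ vanishes on $V$, we get
$\Delta(y,z)^s\,w(y)\Psi_u(z)v=0$ for some $s$. Here $w(y)\Psi_u(z)v$ is a Laurent series
in $z$ with coefficients in $Y((y))$, and $\Delta(y,0)=y^n$. Looking at the lowest
power of $z$, we see that $w(y)\Psi_u(z)v=0$. So $w(y)$ vanishes on $Y$, and (R)
applies.
\end{proof}

To count the minimal quotients we use conformal blocks. Put $\lambda_0=0$ and
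\[
\cA=\C[y,(y-\lambda_0)^{-1},\dots,(y-\lambda_n)^{-1}].
\]
Fix $h'\in\cH$, and let $P_\infty$ be the graded dual of $L(c,h')$. Let $P_0,\dots,P_n$
be smooth modules of central charge $c$, and let
$P=P_\infty\otimes P_0\otimes\cdots\otimes P_n$. For $w\in\VV$ and $0\le i\le n$, let $w^i(y)$
be $w(y-\lambda_i)$ acting on the factor $P_i$. Let $w^\infty(y)$ be the transpose of
$w(y)$, acting on $P_\infty$. Applied to a vector of $P$, these give Laurent series in
the local parameters $y-\lambda_i$ and $y^{-1}$.

We call $\phi\in P^*$ \emph{$w$-invariant} if, for each $\eta\in P$, the $n+2$ series
$\phi(w^i(y)\eta)$ are the expansions of one function in $\cA$. By the strong residue
theorem, this means that
\begin{equation}\label{res}
\sum_{i\in\{0,\dots,n,\infty\}}\Res_i\,f(y)\,\phi(w^i(y)\eta)\,dy=0
\qquad(f\in\cA,\ \eta\in P),
\end{equation}
where $\Res_i$ is the residue at $\lambda_i$ or at $\infty$. A \emph{conformal block} is a
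functional that is $w$-invariant for all $w\in\VV$.

The fusion ring of $\VV/\JJ$ has basis $[h]$, $h\in\cH$. By \cite{W}, its product is
\[
[h_{r,s}][h_{r',s'}]=\sum_{r'',s''}[h_{r'',s''}].
\]
Here $r''$ runs from $|r-r'|+1$ to $\min(r+r'-1,2p-r-r'-1)$ in steps of $2$, and $s''$
runs likewise with $s,s',q$ in place of $r,r',p$. The factorization theorem of
Nagatomo and Tsuchiya \cite[Sect.~8]{NT} (see also \cite{DGT}) gives the
following.

\smallskip
\noindent{\bf (F)} {\em If $P_i=L(c,h_i)$ with $h_i\in\cH$ for $0\le i\le n$, then the
dimension of the space of conformal blocks is the coefficient of $[h']$ in
$[h_0][h_1]\cdots[h_n]$.}
\smallskip

The next lemma is standard for graded modules; cf.\ \cite[Ch.~9]{FB}. Our $P_i$
need not be graded, so we include a proof.

\begin{lemma}\label{glue}
Every $\omega$-invariant $\phi\in P^*$ is a conformal block.
\end{lemma}

\begin{proof}
Invariance for the vacuum is clear. Assume that $\phi$ is $w$-invariant. Given $j$,
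choose $r$ as in \eqref{taylor}, fix $\eta\in P$, and put
\[
F_{i,i'}(x,y)=(x-y)^r\phi\bigl(T^i(x)w^{i'}(y)\eta\bigr)
=(x-y)^r\phi\bigl(w^{i'}(y)T^i(x)\eta\bigr).
\]
The two expressions agree by locality when $i=i'$, and trivially otherwise. So
$F_{i,i'}$ has a pole of bounded order in each of its two local parameters.

Fix $i'$ and take any coefficient in the local parameter of $y$. By
$\omega$-invariance, the resulting series in $x$, as $i$ varies, are the expansions of
one function in $\cA$. The pole orders are bounded, so all functions arising in
this way lie in a finite dimensional subspace of $\cA$. If $\{f_\alpha\}$ is a basis of
it, then $F_{i,i'}=\sum_\alpha f_\alpha(x)g_{\alpha,i'}(y)$ with Laurent series
$g_{\alpha,i'}$ independent of $i$.

Next take $i=0$ and any coefficient in $x$. By $w$-invariance, the resulting series
in $y$, as $i'$ varies, come from one function in $\cA$. The expansions of the
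$f_\alpha$ at $0$ are linearly independent. Hence, for each $\alpha$, the series
$g_{\alpha,i'}$ come from one function $g_\alpha\in\cA$.

Thus all $F_{i,i'}$ are expansions of $F=\sum_\alpha f_\alpha(x)g_\alpha(y)$. By
\eqref{taylor}, the series $\phi((\omega_{(j)}w)^i(y)\eta)$ are the expansions of
$\partial_x^{\,r-j-1}F|_{x=y}/(r-j-1)!$, which lies in $\cA$. So $\phi$ is
$\omega_{(j)}w$-invariant.
\end{proof}

For $h'\in\cH$ we define an integer $\mu(h')$ as follows. If $a+h'\in\Z$ and each $W_i$
has a highest weight $-h_i$ with $h_i\in\cH$, put
\begin{equation}\label{mu}
\mu(h')=\text{the coefficient of $[h']$ in }[h][h_1]\cdots[h_n].
\end{equation}
In all other cases put $\mu(h')=0$.

\begin{proposition}\label{count}
For $h'\in\cH$ we have $\dim\Hom_\Vir(\cL,L(c,h'))=\mu(h')$.
\end{proposition}

\begin{proof}
Comparing weights, we may assume that $a+h'\in\Z$. The dual $P_\infty^*$ is the product
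of the weight spaces of $L(c,h')$. The component of weight $a+k$ of a
homomorphism $X\to P_\infty^*$ kills $(d_0-a-k)X$. Hence
\begin{equation}\label{adj}
\Hom_\Vir(\cL,L(c,h'))=\Hom_\Vir(X,P_\infty^*).
\end{equation}

Let $W_i'$ be the space $W_i[\lambda_i]$ with $e_j$ acting as
$(t-\lambda_i)^{j+1}\frac d{dt}$. It differs from $W_i$ by the formal change of
coordinate $x\mapsto\lambda_i(e^x-1)$. Such a change preserves the order of vanishing
of a vector field, and fixes $e_0$ modulo higher terms. So $W_i'$ is a nontrivial
simple module in $\cO_\Wi$, and it has highest weight $\beta$ exactly when $W_i$ does.
Take $P_0=V$ and
\[
P_i=\Ind_{\Wi\oplus\C C}^\Vir W_i'\qquad(1\le i\le n),
\]
with $C$ acting by $c$.

The Lie algebra $\fg=\cA\frac d{dy}$ acts on $P$ through its Laurent expansions at
the $n+2$ points, the action on $P_\infty$ being the dual one. Indeed, the central
terms add up to a multiple of the sum of all residues of $f_1'''f_2\,dy$, for
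$f_1,f_2\in\cA$, and this sum is zero. By \eqref{res}, a functional is
$\omega$-invariant if and only if it is $\fg$-invariant.

The subalgebra $\fg_0=\C[y,y^{-1}]\frac d{dy}$ preserves $P_\infty\otimes X\subset P$. A basis
of $\fg/\fg_0$ is given by the fields $(y-\lambda_i)^{1-j}\frac d{dy}$ with $1\le i\le n$
and $j\ge2$. Filter $P$ by the total PBW degree in $P_1,\dots,P_n$. On the
associated graded space, such a field acts as multiplication by $d_{-j}$ in the
factor $P_i$, since it is regular at the other $\lambda_{i'}$. Therefore
$P=\Ind_{\fg_0}^\fg(P_\infty\otimes X)$. Frobenius reciprocity and Lemma \ref{glue} now
identify \eqref{adj} with the space of conformal blocks on $P$.

Let $\phi$ be a conformal block and $w\in\JJ$. Since $w^0(y)=0$, the function with
expansions $\phi(w^i(y)\eta)$ is zero. Let $\bar P_i$ be the quotient of $P_i$ by the
submodule spanned by the images of all modes of all $w\in\JJ$. We conclude that
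$\phi$ factors through $\bar P_i$ for each $i\geq1$. By (R), $\bar P_i$ is a direct sum of
minimal modules.

Suppose that $\bar P_i\ne0$. Then $W_i'$ embeds in some $L(c,h_i)$, $h_i\in\cH$, as a
$\Wi$-submodule. Its image is stable under $d_0$ and $\fn_+$, so it contains the
highest weight vector. Hence $W_i$ has highest weight $-h_i$. In particular, there
are no nonzero blocks unless every $W_i$ is of this form.

Conversely, if $W_i$ has highest weight $-h_i$ with $h_i\in\cH$, then $P_i=M(c,h_i)$,
and so $\bar P_i=L(c,h_i)$. The proposition now follows from (F).
\end{proof}

\subsection{The simplicity criterion}

\begin{theorem}\label{main}
Let $n\ge2$. Let $V\in\cO_\Vir$ be simple, let $W_1,\dots,W_n\in\cO_\Wi$ be nontrivial
and simple, let $\lambda_1,\dots,\lambda_n\in\C^*$ be distinct, and let $a\in\C$. Then
$\cL=\cL(V,\bW,\bl,a)$ is the direct sum of the $|G|$ nonzero modules $\cL^\chi$, and
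the following hold.
\begin{enumerate}[\rm(a)]
\item If $V$ is trivial, then every $\cL^\chi$ is simple.
\item If $V=L(c_{p,q},h)$ is minimal, then every $\cL^\chi$ has a simple submodule
$\cS^\chi$ contained in all its nonzero submodules, and
\[
\cL\Big/\bigoplus_{\chi\in\widehat G}\cS^\chi\;\cong
\bigoplus_{h'\in\cH_{p,q}}L(c_{p,q},h')^{\oplus\mu(h')},
\]
where $\mu$ is defined in and below \eqref{mu}.
\item If $V$ is not minimal, then $\cL$ has no simple submodule.
\end{enumerate}
In particular, $\cL$ is simple if and only if $V$ is minimal, $G=\{1\}$ and $\mu=0$.
\end{theorem}

\begin{proof}
The modules $\cL^\chi$ are nonzero by Proposition \ref{key}(c). Parts (a) and (c) are
contained in Propositions \ref{tail} and \ref{nosocle}.

For (b), let $\cS^\chi$ be the intersection of the kernels of all homomorphisms from
$\cL^\chi$ to the modules $L(c,h')$, $h'\in\cH$. By Lemma \ref{quot}, it lies in every
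nonzero submodule of $\cL^\chi$. There are finitely many $h'$, and the $d_0$-weights
of each $L(c,h')$ are bounded above. So
\begin{equation}\label{agree}
\cS^\chi_k=\cL^\chi_k\qquad(k\gg0).
\end{equation}
Hence $\cS^\chi$ is nonzero, and therefore simple. By Lemma \ref{quot}, the quotient
$\cL/\bigoplus_\chi\cS^\chi$ is a direct sum of minimal modules. Every homomorphism
$\cL\to L(c,h')$ factors through it, so Proposition \ref{count} gives the
multiplicities.
\end{proof}

\begin{remark}\label{sharp}
The hypotheses on the datum cannot be dropped. Suppose that $X$ has a submodule
$X'$ such that $X'$ and $X/X'$ are nonzero and free over $\C[d_0]$. Then $X'$ gives a
nonzero proper submodule of $\cL$. This happens if $V$, or one of the $W_i$, is
replaced by a non-simple smooth module. It also happens if $\lambda_1=\lambda_2$: use the
submodule $\C[e^{(1)}_{-1}+e^{(2)}_{-1}]\otimes B_1\otimes B_2$ of $W_1\otimes W_2$. These are the
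cases $b=1$ and $\lambda=1$ of \cite{LZ}. For the remaining modules
$\cL(W,\lambda,a,b)$, we have $G\ne\{1\}$ exactly when $\lambda=-1$ and $W$ has highest weight
$b-1$. So the main theorem of \cite{LZ} follows from Theorem \ref{main}(a) and the
case of equal data in Theorem \ref{iso} below.

The condition $n\ge2$ is also needed. For example, $L(1,0)\otimes A_{a,b}$ is simple when
$b\ne1$ and $a-b\notin\Z$, by \cite[Sect.~4]{CGZ}, although $L(1,0)$ is not minimal.
\end{remark}

When $G\ne\{1\}$, Theorem \ref{main}(b) gives the sum of the quotients
$\cL^\chi/\cS^\chi$. We do not compute how the multiplicities $\mu(h')$ are distributed
among the characters $\chi$.

By \eqref{tensor}, the theorem answers Zhang's question for the modules of
\cite{LZ}.

\begin{corollary}
Let $W\in\cO_\Wi$ be nontrivial and simple, and suppose that $\cL(W,\lambda,a,b)$ is simple.
If $L(c,h)$ is not minimal, then $L(c,h)\otimes\cL(W,\lambda,a,b)$ is not simple. If
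$c=c_{p,q}$ and $h\in\cH_{p,q}$, then this tensor product fails to be simple if and only
if the following three conditions hold:
\begin{enumerate}[\rm(i)]
\item $W$ has a highest weight $-h_1$ with $h_1\in\cH_{p,q}$;
\item $1-b\in\cH_{p,q}$;
\item some $[h']$ with $h'\in h-a+\Z$ occurs in $[h][h_1][1-b]$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $V$ be trivial and let $W_i$ have highest weight $\beta_i\ne0$. Then $\cL_k$ is the
space of polynomial functions on the hyperplane $y_1+\dots+y_n=a+k$, and
\[
(d_mF)(y)=\sum_{i=1}^n\lambda_i^m(y_i+m\beta_i)\,F(y_1,\dots,y_i-m,\dots,y_n).
\]
This module is simple if and only if no rotation $g\ne1$ preserves the set of pairs
$\{(\lambda_i,\beta_i)\}$, where $g$ acts on the first entry. For $n=2$ these are modules of
Conley and Martin \cite{CM}.
\end{example}

\begin{example}
Let $(p,q)=(2,5)$, so that $c=-22/5$ and $\cH=\{0,-1/5\}$. Take $V=L(c,0)$, let all
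$W_i$ have highest weight $1/5$, and choose $\bl$ with $G=\{1\}$. For $\tau=[-1/5]$ we have
$\tau^2=1+\tau$. So $\tau^n=F_{n-1}+F_n\tau$, where $F_1=F_2=1$, $F_3=2,\dots$ are the
Fibonacci numbers. The quotient of $\cL$ by its simple socle is
$L(c,0)^{\oplus F_{n-1}}$ if $a\in\Z$, and $L(c,-1/5)^{\oplus F_n}$ if $a\in1/5+\Z$. For all
other $a$, the module $\cL$ is simple.
\end{example}

\section{Isomorphism classes of the modules $\cL(V,\bW,\bl,a)$}

Call $(V,\bW,\bl,a)$ and $(V',\bW',\bl',a')$ \emph{equivalent} if $a-a'\in\Z$, $n=n'$,
and there is $\zeta\in\C^*$ such that $V'\cong V^\zeta$ and, after renumbering,
\[
\lambda_i'=\zeta\lambda_i,\qquad W_i'\cong W_i\qquad(1\le i\le n).
\]
For highest weight modules, the condition on $V'$ just says that $V'\cong V$. Primes
will mark the objects attached to the second set of parameters.

\begin{proposition}\label{hom}
Let $n\ge2$ and $n'\ge1$. Let $N'$ be a submodule of $\cL'$, and let $\psi:N'\to\cL$ be a
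nonzero homomorphism.
\begin{enumerate}[\rm(a)]
\item The two sets of parameters are equivalent.
\item If $\cL'=\cL$, $N'\subset\cL^{\chi'}$ and $\psi(N')\subset\cL^\chi$, then $\chi'=\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing weights, we may assume $a=a'$. Choose a weight vector $\xi\in N'$ with
$\psi(\xi)\ne0$. By Proposition \ref{key}(b), $\hat\xi$ lies in $\cE'\cap\Seq(N')$, and $\psi$
sends it to the nonzero element $\widehat{\psi(\xi)}$ of $\cE$. So $\psi$ induces a nonzero
map from the semisimple module $U(\Vir)\hat\xi$ to $\cE$. Some simple submodule $E$ of
$U(\Vir)\hat\xi$ therefore embeds in $\cE$. By Proposition \ref{key}(a), we have
$(X')^{\zeta'}\cong E\cong X^\zeta$ for some $\zeta,\zeta'$. Lemma \ref{X} now gives (a).

In the situation of (b), Proposition \ref{key}(c) shows that
$E=f_{\zeta,\chi'}(X^\zeta)$ and $\psi\circ f_{\zeta,\chi'}=\gamma f_{\zeta,\chi}$ with $\gamma\ne0$.
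That is, for every $u\in X$,
\[
\psi(\pi_{\chi'}[u]_k)=\gamma\,\pi_\chi[u]_k\qquad(k\gg0).
\]
Replacing $u$ by $\sigma_gu$ multiplies the left side by $g^{-k}\chi'(g)$ and the right
side by $g^{-k}\chi(g)$. Since $f_{\zeta,\chi}\ne0$, we get $\chi'(g)=\chi(g)$.
\end{proof}

\begin{theorem}\label{iso}
Let $n,n'\ge2$.
\begin{enumerate}[\rm(a)]
\item We have $\cL(V,\bW,\bl,a)\cong\cL(V',\bW',\bl',a')$ if and only if the parameters
are equivalent.
\item Let $(V,\bW,\bl,a)$, with $V$ minimal, run over representatives of the equivalence
classes, and let $\chi$ run over $\widehat G$. The simple modules $\cS^\chi$ so obtained are
pairwise non-isomorphic.
\item For $V$ minimal, a submodule $N$ of $\cL$ satisfies
\[
\bigoplus_{\chi\in A}\cS^\chi\subset N\subset\bigoplus_{\chi\in A}\cL^\chi
\]
for a unique $A\subset\widehat G$. Thus the submodules of $\cL$ correspond bijectively to
the pairs consisting of a subset $A$ and a submodule of the semisimple module
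$\bigoplus_{\chi\in A}\cL^\chi/\cS^\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from \eqref{rot} and Proposition \ref{hom}.

For (c), note that $\cL$ has finite length by Theorem \ref{main}(b). By \eqref{agree},
no $\cS^\chi$ is a highest weight module. With (b), this shows that each $\cS^\chi$ has
multiplicity one in $\cL$. Put $A=\{\chi\mid\pi_\chi N\ne0\}$. For $\chi\in A$ we have
$\cS^\chi\subset\pi_\chi N$, so $\cS^\chi$ is a composition factor of $N$. If $N\cap\cS^\chi$ were
zero, then $\cS^\chi$ would occur twice in $N\oplus\cS^\chi\subset\cL$. Hence $\cS^\chi\subset N$.
\end{proof}

The isomorphisms between $\cL(W,\lambda,a,b)$ and $\cL(W_0,\lambda^{-1},a,b_0)$ found in
\cite[Sect.~5]{LZ} come from exchanging the two points.

\section{The simple modules $\cS^\chi$ are new}

\begin{theorem}
Let $n\ge2$ and let $V$ be minimal. Then every $\cS^\chi_k$, $k\in\Z$, is infinite
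dimensional. The module $\cS^\chi$ is not isomorphic to a subquotient of any
$L(c',h')\otimes A_{a',b'}$, or to any of the simple weight modules of \cite{LLZ}. It is
isomorphic to a simple submodule of some $\cL(W,\lambda,a',b')$, with $W$ nontrivial and
simple, $\lambda\ne1$ and $b'\ne1$, only if $V$ is trivial, $n=2$, and $W_1$ or $W_2$ has a
highest weight.
\end{theorem}

\begin{proof}
The free $\C[d_0]$-module $X$ has infinite rank. It is the direct sum of its isotypic
components under the maps $\sigma_g$, and these are free, so one of them has infinite
rank. The space $\cL_k^\chi$ is the reduction modulo $d_0-a-k$ of the component with
character $g\mapsto\chi(g)g^{-k}$. Hence it is infinite dimensional for all $k$ in some
residue class modulo $|G|$. By \eqref{agree}, $\cS^\chi$ has an infinite dimensional
weight space. By \cite{MZ1}, all $\cS^\chi_k$ are then infinite dimensional.

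If $\cS^\chi$ is a subquotient of $\cL'$, then Proposition \ref{hom}(a) shows that the
parameters are equivalent. The other assertions now follow from
Sect.~\ref{known}, except for $L(c',h')\otimes A_{a',1}$. For this case, recall that
$A_{a',1}$ and $A_{a',0}$ have the same composition factors. So the simple
subquotients of $L(c',h')\otimes A_{a',1}$ also occur in $L(c',h')\otimes A_{a',0}$.
\end{proof}

\end{document}
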